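\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\d}{\delta}
\renewcommand{\k}{\kappa}
\renewcommand{\o}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\es}{\varnothing}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\restl}{\restriction}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Sii}{\Sigma_1^1}
\newcommand{\Dii}{\Delta_1^1}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cat}{{}^\frown}

\swapnumbers
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{claim}{Claim}[Thm]
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
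\newtheorem{Question}[Thm]{Question}

\title{A Main Gap for All Borel Classes\\ in Generalised Baire Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Assume $V=L$ and let $\k$ be regular, uncountable and not weakly compact.
  We prove that if a structure of size $\k$ is not determined by its
  $L_{\infty\k}$-theory, then isomorphism on the size $\k$ models of that
  theory is a $\Sii$-complete equivalence relation. Hence isomorphism on
  any invariant Borel class is either $\Dii$ or $\Sii$-complete. Such a
  dichotomy was known for countable first-order theories, by means of
  stability theory. A single Borel equivalence relation, constructed in
  $\ZFC$, tells the two alternatives apart.
\end{abstract}

Throughout, $\k$ is an uncountable cardinal with $\k^{<\k}=\k$. Basic open
sets of $2^\k$ and $\k^\k$ are given by initial segments, and Borel sets are
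generated from them by complements and unions of size $\k$. A set is $\Sii$ if
it is the projection of a closed set along $\k^\k$, and $\Dii$ if its
complement is $\Sii$ as well. Borel reducibility is denoted by $\le_B$. A $\Sii$
equivalence relation is \emph{$\Sii$-complete} if all $\Sii$ equivalence
relations are Borel reducible to it. It suffices to reduce those on $2^\k$,
since functions can be coded by their graphs.

A vocabulary consists of at most $\k$ relation symbols, each of arity $<\k$.
A structure with universe $\k$ is coded in $2^\k$ by its atomic diagram.
For a class $K$ we write $\cong_K$ for isomorphism on the members of $K$ with
universe $\k$. We write $M\equiv N$ for $L_{\infty\k}$-equivalence. The
\emph{Scott class} of $M$ consists of the $N\equiv M$ with universe $\k$.
It is defined by a sentence of $L_{\k^+\k}$ and so is Borel.

A partial map of size $<\k$ between two structures is \emph{$\k$-elementary} if it
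preserves all formulas of $L_{\infty\k}$. These maps are closed under
restriction, inverse and composition. They have the \emph{back-and-forth
property}: any $<\k$ points can be added to the domain or to the range.
Conversely, every member of a family of partial isomorphisms of size $<\k$
with the back-and-forth property is $\k$-elementary. See \cite{Dic} for these facts.

Friedman, Hyttinen and Kulikov \cite{FHK14,FHK15} proposed to measure Shelah's
Main Gap by Borel reducibility. For countable first-order theories this led
to a dichotomy in $L$ \cite{HKM}, whose proof rests on Shelah's classification theory.
No such theory is available for general Borel classes. We prove the
following.
\begin{enumerate}
\item If $V=L$ and $\k$ is not weakly compact, then isomorphism on each Scott
  class is either trivial or $\Sii$-complete (Theorem~\ref{thm:main}).
\item In $\ZFC$ there is a Borel equivalence relation $E_*$ which is not Borel
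  reducible to $\equiv$ (Theorem~\ref{thm:turb}).
\item Under the assumptions of (1), let $K$ be closed under $\equiv$. Then either
  $\cong_K$ coincides with $\equiv$, or every $\Sii$ equivalence relation is
  reducible to $\cong_K$. The latter holds if and only if $E_*\le_B\,\cong_K$
  (Theorem~\ref{thm:dich}).
\end{enumerate}
Neither assumption in (1) can be dropped. This and the earlier work are
discussed in Section~\ref{sec:dich}.

\section{A Silver Machine}
\label{sec:machine}

In Sections \ref{sec:machine}--\ref{sec:main} we assume that $V=L$ and that $\k$ is not
weakly compact. We shall need a square sequence together with embeddings
between initial segments of $L$. We get it from a version of Silver's machines
\cite[Chapter IX]{Dev}, arranged as in Friedman and Koepke \cite{FK}.
Since we use particular features of the machine, we include the proofs.

\begin{Def}
  List the $\in$-formulas as $\varphi_k(v,u_1,\dots,u_{n_k})$, $k<\o$. Do this so that
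  $\varphi_0$ is $v=v$ with $n_0=0$, and each $\varphi_k$ is a Boolean combination
  of atomic formulas and variants of formulas $\exists v\varphi_j$ with $j<k$.
  Put $n_{\o+k}=n_k$.

  Cut the ordinals into consecutive \emph{blocks} $[b_\g,b_{\g+1})$, where $b_0=0$ and
  $\g\mapsto b_\g$ is continuous. Block $\g$ has the order type of the
  lexicographically ordered set of pairs $(k,\vec y)$ with $k<\o\cdot2$ and
  $\vec y\in (b_\g)^{n_k}$. Let $[\g,k,\vec y]$ be the ordinal corresponding to
  $(k,\vec y)$. Thus $b_\g=[\g,0]$, and we put $m_\g=[\g,\o]$. For $k<\o$ define
  \begin{align*}
    c([\g,k,\vec y])&=\es,\\
    c([\g,\o+k,\vec y])&=\{v\in L_\g\mid L_\g\models\varphi_k(v,c(\vec y))\},\\
    G([\g,k,\vec y])&=\text{the least }\z<b_\g\text{ with }
      L_\g\models\varphi_k(c(\z),c(\vec y)),\text{ if any}.
  \end{align*}
  By induction $c[b_\g]=L_\g$. Also $c(m_\g)=L_\g$, and each $c[\eta]$ is transitive.
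  We call $\z$ a \emph{name} for $c(\z)$.

  The \emph{machine} consists of the following partial functions on ordinals:
  \begin{itemize}
  \item the constant $0$, the function $G$, and the maps $b_\g\mapsto b_{\g+1}$ and
    $b_{\g+1}\mapsto b_\g$,
  \item the coding functions $(b_\g,\vec y)\mapsto[\g,k,\vec y]$ for $k<\o\cdot2$,
  \item the decoding functions $[\g,k,\vec y]\mapsto b_\g$ and $[\g,k,\vec y]\mapsto y_i$.
  \end{itemize}
  For $Y\subseteq\eta$, let $H_\eta(Y)$ be the closure of $Y$ under these functions,
  where values $\ge\eta$ are discarded. An \emph{embedding} is an increasing map from an
  ordinal onto a set $X$ such that $X=H_\eta(X)$ for some $\eta$. One can then take
  $\eta=\sup^+X$, the least strict upper bound of $X$.
\end{Def}

\begin{Lemma}\label{lem:machine}
  \begin{enumerate}
  \item $H_\eta(Y)$ increases with $\eta$ and $Y$ and has finite character. For limit
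    $\eta$ we have $H_\eta(Y)=\bigcup_{\xi<\eta}H_\xi(Y\cap\xi)$. For limit $\g$, the set
    $b_\g$ is closed under the machine.
  \item For each $\eta$ there is a finite $F\subseteq\eta$ such that
    $H_{\eta+1}(Y)\subseteq H_\eta((Y\cap\eta)\cup F)\cup\{\eta\}$ for all $Y\subseteq\eta+1$.
  \item Let $\pi\colon\bar\eta\to X$ be the increasing enumeration of $X=H_\eta(X)$.
    Then $\pi$ is an isomorphism between the restrictions of the machine to
    $\bar\eta$ and to $X$. The map $\hat\pi(c(\z))=c(\pi(\z))$ is well defined on
    $c[\bar\eta]$ and preserves $\Delta_0$ formulas. If $m_{\bar\g}\le\bar\eta$ and
    $\pi(b_{\bar\g})=b_\g$, then $\hat\pi$ maps $L_{\bar\g}$ elementarily into $L_\g$.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  (1) is immediate. For (2) let $F$ consist of the values below $\eta$ which $G$, the
  decoding functions and $b_{\g+1}\mapsto b_\g$ take at $\eta$. No other function takes
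  a value below $\eta$ at a tuple containing $\eta$.

  (3) The set $X$ meets block $\g$ only if $b_\g\in X$. In that case it contains
  exactly those $[\g,k,\vec y]<\eta$ for which $\vec y$ lies in $X$. These form an
  initial segment of all codes $[\g,k,\vec y]$ with $\vec y$ in $X$. Moreover $X$ contains
  $0$ and is closed under passing to adjacent blocks below $\eta$. By induction on
  $b_\g\in X$ it follows that $b_\g=\pi(b_{\bar\g})$ for some $\bar\g$, that $\bar\g$ is a
  successor if and only if $\g$ is, and that
  $\pi([\bar\g,k,\vec y])=[\g,k,\pi(\vec y)]$ whenever the left side is defined.
  This takes care of all functions except $G$.

  We treat $G$ and $\hat\pi$ by a second induction on the blocks. Suppose
  $\pi(b_{\bar\g})=b_\g$ and $\hat\pi\colon L_{\bar\g}\to L_\g$ is well defined and
  preserves $\Delta_0$ formulas. We show by induction on $k<\o$ that if some
  $[\bar\g,k,\vec y]$ is below $\bar\eta$, then $\hat\pi$ preserves $\varphi_k$ between these
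  two structures. Indeed, for $j<k$ all codes $[\bar\g,j,\vec y\,']$ are below $\bar\eta$.
  So if $L_\g\models\exists v\varphi_j(v,c(\pi(\vec y\,')))$, then $G$ gives a witness with
  a name in $X$. This proves preservation of $\varphi_k$. Now $\pi$ commutes with $G$ at
  $[\bar\g,k,\vec y]$, because the least name of a witness in $L_\g$, if there is one, belongs to $X$.

  In particular $\hat\pi$ is elementary on $L_{\bar\g}$ if $m_{\bar\g}\le\bar\eta$.
  A $\Delta_0$ statement about definable subsets of $L_\g$ translates, uniformly in $\g$,
  into a first-order statement over $L_\g$ about their parameters. Hence $\hat\pi$ extends
  as required to the names in block $\bar\g$.
\end{proof}

In (3) we get $\pi[H_{\bar\eta}(Y)]=H_\eta(\pi[Y])$ for $Y\subseteq\bar\eta$, and
$\pi[H_\z(Y)]=H_{\pi(\z)}(\pi[Y])$ for $Y\subseteq\z<\bar\eta$. It also follows that
embeddings are closed under composition, and that $\sigma^{-1}\circ\tau$ is an embedding
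if $\sigma,\tau$ are embeddings with $\ran\tau\subseteq\ran\sigma$. Finally, suppose that
$b_\a=\a$, $b_\d=\d$, $\pi\rest\a=\id$, $\pi(\a)=\d$ and $m_\d\in\ran\pi$. Then
$\hat\pi$ is the identity on $L_\a$, and
\begin{equation}\label{eq:restr}
  \hat\pi(L_\a)=L_\d,\qquad \hat\pi^{-1}(Z)=Z\cap L_\a
  \quad\text{for all }Z\subseteq L_\d\text{ in }\ran\hat\pi .
\end{equation}

\section{Squares and Forests}
\label{sec:square}

Fix a stationary set $W\subseteq\k$ of limit ordinals and a $\Sii$ equivalence relation $E$ on
$2^\k$. Fix a set $R\subseteq L_\k$ of triples such that $xEy$ if and only if there is
$w\in\k^\k$ with $(x\rest\a,y\rest\a,w\rest\a)\in R$ for all $\a<\k$.

As $\k$ is not weakly compact, there are $T\subseteq L_\k$ and a first-order sentence $\psi$
with the following property. For cub many $\d<\k$, but not for $\d=\k$, there is
$Z\subseteq L_\d$ with
\begin{equation}\label{eq:psi}
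  (L_\d,\in,T\cap L_\d,Z)\models\psi .
\end{equation}
If $\k=\lambda^+$, let $T=\{\lambda\}$ and let $\psi$ say that $Z$ injects the ordinals
into $\lambda$. If $\k$ is inaccessible, let $T\subseteq\k^{<\k}$ be a $\k$-Aronszajn tree and
let $\psi$ say that $Z$ is a function on the ordinals whose proper initial segments lie in $T$.
Put $A=(\{0\}\times W)\cup(\{1\}\times R)\cup(\{2\}\times T)$ and $A_\d=A\cap L_\d$.

\begin{Def}
  A \emph{flaw} for a limit ordinal $\d\le\k$ is a set $Z\subseteq L_\d$ which satisfies
  \eqref{eq:psi} or is a cub subset of $\d$ disjoint from $W$. This is a $\Delta_0$ property of $Z$,
  $L_\d$ and $A_\d$, and $\k$ has no flaw.

  An ordinal $\g>\d$ is \emph{good for $\d$} if $L_\g\models\ZF^-$, $A_\d\in L_\g$,
  $\d$ is regular and uncountable in $L_\g$, and $L_\g$ contains no flaw for $\d$.
  For such $\g$ and $z\in L_\g$, let $C_\d(\g,z)$ be the set of $\a<\d$ such that the Skolem hull of
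  $\a\cup\{\d,A_\d,z\}$ in $L_\g$ meets $\d$ in $\a$. Put $C_\d(\g)=C_\d(\g,\es)$.
\end{Def}

The ordinals good for $\k$ are unbounded in $\k^+$. Let $\g$ be good for $\d$. Then the machine
below $\g$ is definable in $L_\g$, so $b_\g=\g$ and $b_\d=\d$. Goodness of smaller ordinals is
computed correctly in $L_\g$. The set $C_\d(\g,z)$ is closed in $\d$, and it is cub if $\d=\k$.
If $\a\in C_\d(\g,z)$, then by condensation the hull collapses to some $L_{\bar\g}$ with $\bar\g$ good
for $\a$. The collapse sends $\d$ to $\a$ and each $Z\subseteq L_\d$ in the hull to $Z\cap L_\a$.
If it sends $z$ to $\bar z$, then
\begin{equation}\label{eq:coh}
  C_\a(\bar\g,\bar z)=C_\d(\g,z)\cap\a .
\end{equation}
In particular we can fix a cub $\Lambda\subseteq\k$ such that every $\d\in\Lambda$ has both
a good ordinal and a flaw.

\begin{Def}
  For $\d\in\Lambda$, $\eta>\d$ and finite $p\subseteq\eta$ let
  $$D_\d(\eta,p)=\{\a<\d\mid H_\eta(\a\cup p)\cap\d=\a\}.$$
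  This set is closed in $\d$. Say that $\eta$ \emph{stops} $\d$ if one of the following holds:
  \begin{itemize}
  \item[(S)] $D_\d(\eta,p)$ is bounded in $\d$ for some finite $p\subseteq\eta$,
  \item[(F)] $c[\eta]$ contains a flaw for $\d$.
  \end{itemize}
  Let $\eta_\d$ be the least ordinal which stops $\d$.
\end{Def}

Directly from the definition,
\begin{equation}\label{eq:mono}
  \a\in D_\d(\xi,p),\quad \d<\z\le\xi,\quad q\subseteq H_\xi(\a\cup p)\cap\z
  \quad\Longrightarrow\quad \a\in D_\d(\z,q).
\end{equation}

\begin{Lemma}\label{lem:stop}
  Let $\d\in\Lambda$.
  \begin{enumerate}
  \item If $\g$ is good for $\d$, then $\eta_\d\ge m_\g$.
  \item If $\eta_\d$ is a limit, then (S) holds and (F) fails at $\eta_\d$. Otherwise (S) fails
    at $\eta_\d$ and $c(\eta_\d-1)$ is a flaw.
  \item $\eta_\d=H_{\eta_\d}(\d\cup p)$ for some finite $p$. In particular $\eta_\d<\k$.
  \end{enumerate}
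\end{Lemma}
\begin{proof}
  (1) Let $\d<\eta<m_\g$. Then $c[\eta]\subseteq L_\g$ contains no flaw. Given a finite $p\subseteq\eta$, the set
  $H_\eta(\a\cup p)\cap\g$ is included in the closure of $\a$ and a fixed finite set
  under the machine below $\g$ and finitely many of the functions
  $\vec y\mapsto G([\g,k,\vec y])$. This closure operation is definable in $L_\g$, where $\d$ is regular
  and uncountable. So $D_\d(\eta,p)$ is unbounded.

  (2) Clearly (F) cannot first hold at a limit. By Lemma~\ref{lem:machine}(2), (S) cannot
  first hold at a successor $\xi+1$ with $\xi>\d$, and $\eta_\d>\d+1$ by (1).

  (3) Take a finite $q\subseteq\eta_\d$ which contains $\d$, $m_\d$, and either a witness to (S)
  or a name for a flaw. Let $\pi\colon\bar\eta\to H_{\eta_\d}(\d\cup q)$ be the increasing
  enumeration. It is the identity on $\d+1$. By Lemma~\ref{lem:machine}(3) and \eqref{eq:restr},
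  $\bar\eta$ stops $\d$. Hence $\bar\eta=\eta_\d$, and $p=\pi^{-1}[q]$ works.
\end{proof}

According to (2), we say that $\d$ is of \emph{type (S)} or of \emph{type (F)}. Well-order the finite sets of
ordinals by letting $p<^*q$ if $\max(p\triangle q)\in q$. Let $p_\d$ be the $<^*$-least $p$ as in (3).
If $\d$ is of type (S), then $D_\d(\eta_\d,p_\d)$ is bounded in $\d$ by \eqref{eq:mono}, and we let
$\mu_\d$ be its supremum. If $\d$ is of type (F), let $\mu_\d=0$.

\begin{Def}
  For $\a<\d$ in $\Lambda$, write $\a\prec\d$ if $\a$ and $\d$ have the same type, $\mu_\a=\mu_\d$, and there
  is an embedding $\pi\colon\eta_\a\to\eta_\d$ with
  $$\pi\rest\a=\id,\qquad \pi(\a)=\d,\qquad \pi[p_\a]=p_\d,\qquad \hat\pi(A_\a)=A_\d .$$
  Since $\a\cup p_\a$ generates $\eta_\a$, this embedding is unique. Denote it by $\pi_{\a\d}$.
\end{Def}

The next proof follows the pattern of the proofs of square in \cite{Jen,FK}.

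\begin{Lemma}\label{lem:square}
  \begin{enumerate}
  \item $\prec$ is a tree ordering, and $\pi_{\a\d}=\pi_{\b\d}\circ\pi_{\a\b}$ for $\a\prec\b\prec\d$.
  \item The set of predecessors of $\d$ is closed in $\d$. If it is unbounded, then the ranges of the
    $\pi_{\a\d}$ cover $\eta_\d$.
  \item It is unbounded if $\d$ is a limit point of $\Lambda$ of uncountable cofinality.
  \item If $\a\prec\d$ and $\bar\g$ is good for $\a$, then $\g=\pi_{\a\d}(\bar\g)$ is good for $\d$,
    and $\hat\pi_{\a\d}$ maps $L_{\bar\g}$ elementarily into $L_\g$, sending $\a$ to $\d$.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  We first describe the ranges of the embeddings.
  \begin{claim}\label{cl:range}
    Let $\a<\d$ be in $\Lambda$, $X\subseteq\eta_\d$ and $\xi=\sup^+X$. Then $\a\prec\d$ and
    $X=\ran\pi_{\a\d}$ if and only if the following hold.
    \begin{itemize}
    \item[(i)] $X=H_\xi(\a\cup p_\d)$, $X\cap\d=\a$, and $X$ contains $\d$, $m_\d$ and a name for $A_\d$.
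    \item[(ii)] $D_\d(\z,q)\cap\a$ is unbounded in $\a$ whenever $\d<\z\in X$ and $q\subseteq X\cap\z$ is finite.
    \item[(iii)] If $\d$ is of type (F), then $\xi=\eta_\d$. If it is of type (S), then $\a$ is the least element of
      $D_\d(\xi,p_\d)$ above $\mu_\d$.
    \end{itemize}
  \end{claim}
  \begin{proof}
    Condition (i) is clearly necessary, so assume it. Let $\pi\colon\bar\eta\to X$ be the increasing
    enumeration and $\bar p=\pi^{-1}[p_\d]$. By \eqref{eq:restr}, $\hat\pi(A_\a)=A_\d$. So $c(\z)$ is a flaw for
    $\a$ if and only if $c(\pi(\z))$ is a flaw for $\d$. Moreover, for $\a<\z<\bar\eta$,
    $$D_\a(\z,q)=D_\d(\pi(\z),\pi[q])\cap\a,\qquad D_\a(\bar\eta,\bar p)=D_\d(\xi,p_\d)\cap\a .$$
    Thus (ii) says exactly that no ordinal below $\bar\eta$ stops $\a$. If $\pi$ witnesses $\a\prec\d$, then
    (ii) follows. So does (iii): in type (F) because flaws go to flaws, and in type (S) because $\mu_\a=\mu_\d$.

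    Conversely assume (ii) and (iii). By (iii), $\bar\eta$ stops $\a$, so $\eta_\a=\bar\eta$. The set $c[\bar\eta]$
    contains a flaw for $\a$ just in case $\d$ is of type (F), so the types agree. We have
    $\bar\eta=H_{\bar\eta}(\a\cup\bar p)$. If some $q<^*\bar p$ had the same property, then $\pi[q]<^*p_\d$ would
    generate $p_\d$, and hence $\eta_\d$, over $\d$. So $p_\a=\bar p$. In type (S), the set $D_\a(\bar\eta,\bar p)$
    includes $D_\d(\eta_\d,p_\d)$ and has no element above $\mu_\d$. Hence $\mu_\a=\mu_\d$.
  \end{proof}

  For $\a\prec\d$ write $X_\a=\ran\pi_{\a\d}$ and $\xi_\a=\sup^+X_\a$.

  (1) Transitivity and commutativity follow by composing embeddings. Let $\a<\b$ be predecessors of $\d$.
  Since $D_\d(\xi,p_\d)$ decreases with $\xi$, condition (iii) gives $\xi_\a\le\xi_\b$. So $X_\a\subseteq X_\b$,
  and $\pi_{\b\d}^{-1}\circ\pi_{\a\d}$ witnesses $\a\prec\b$.

  (2) Let $\a<\d$ be a limit of predecessors $\b$, let $X$ be the union of the corresponding sets $X_\b$, and let
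  $\xi=\sup^+X$. Conditions (i) and (ii) pass to the union, and so does (iii) in type (F). In type (S), an element of
  $D_\d(\xi,p_\d)$ above $\mu_\d$ belongs to each $D_\d(\xi_\b,p_\d)$ and is therefore at least $\a$.
  So $\a\prec\d$.

  If the predecessors are unbounded, then $\sup_\a\xi_\a=\eta_\d$. For otherwise $\d$ is of type (S), and
  $D_\d(\sup_\a\xi_\a,p_\d)$ has an element above $\mu_\d$, which bounds all predecessors by (iii). Hence
  $\bigcup_\a X_\a=H_{\eta_\d}(\d\cup p_\d)=\eta_\d$.

  (3) If $\d$ is of type (F), then $D_\d(\eta_\d,p_\d)$ is cub in $\d$. For every sufficiently large limit point
  $\a\in\Lambda$ of this set, $H_{\eta_\d}(\a\cup p_\d)$ satisfies (i)--(iii). Here (ii) follows from \eqref{eq:mono}.

  Let $\d$ be of type (S). For large $\xi<\eta_\d$, let $\a(\xi)$ be the least element of $D_\d(\xi,p_\d)$ above
  $\mu_\d$, and let $Y(\xi)=H_\xi(\a(\xi)\cup p_\d)$. Both are non-decreasing in $\xi$. The supremum of the $\a(\xi)$ is $\d$,
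  since otherwise it would be an element of $D_\d(\eta_\d,p_\d)$ above $\mu_\d$. So $\eta_\d$ has uncountable
  cofinality and is the union of the $Y(\xi)$. Starting from an arbitrarily large $\xi_0$, choose $\xi_{n+1}$ so that
  $\xi_n\in Y(\xi_{n+1})$ and $\Lambda$ meets the interval $(\a(\xi_n),\a(\xi_{n+1}))$. Then
  $\a=\sup_n\a(\xi_n)\in\Lambda\cap\d$ and $X=\bigcup_nY(\xi_n)$ satisfy (i). They satisfy (ii) by \eqref{eq:mono}, and
  (iii) as in the proof of (2).

  (4) follows from Lemmas \ref{lem:stop}(1) and \ref{lem:machine}(3).
\end{proof}

Next we replace $E$ by a spanning forest, chosen greedily along $<_L$, and approximate this forest
at the levels $\d\in\Lambda$.

\begin{Def}
  Let $\d\in\Lambda\cup\{\k\}$. A \emph{link} at $\d$ is a triple $e=(s,t,w)\in2^\d\times2^\d\times\d^\d$ such that
  $e\rest\a=(s\rest\a,t\rest\a,w\rest\a)\in R\cap L_\d$ for all $\a<\d$. We regard it as an undirected
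  connection between its \emph{ends} $s$ and $t$. A link $e$ is an \emph{edge} if it belongs to $L_\g$ for some
  $\g$ good for $\d$, and its ends are not joined by a finite, possibly empty, path of links which are $<_Le$.
  Let $\g(e)$ be the least such $\g$ and put
  $$C_e=C_\d(\g(e),e)\cap\Lambda .$$
  The edge is \emph{active} if $C_e$ is unbounded in $\d$. A \emph{component} is a connected component of $2^\d$ with
  respect to the active edges, and its \emph{leader} is its $<_L$-least element.
\end{Def}

The edges at $\d$ form a forest, since the $<_L$-largest member of a cycle would not be an edge.
Being an edge is expressed correctly in every good $L_\g$ which contains $e$. So by \eqref{eq:coh},
\begin{equation}\label{eq:edge}
  \text{if }\a\in C_e,\text{ then }e\rest\a\text{ is an edge at }\a\text{ and }C_{e\restl\a}=C_e\cap\a .
\end{equation}
At $\k$ all edges are active. By induction along $<_L$, the ends of each link at $\k$ are joined by a path of edges.
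So the components at $\k$ are the $E$-classes.

For $\d\in\Lambda$, call $s\in2^\d$ \emph{visible} if $s\in c[\eta_\d]$. By Lemma~\ref{lem:stop} there are fewer than $\k$
edges at $\d$ and fewer than $\k$ visible elements of $2^\d$, and the ends of every edge are visible. Define
$$P(s)=\begin{cases}
  \{\a\prec\d\mid s\in\ran\hat\pi_{\a\d}\}&\text{if $s$ is visible,}\\
  \{\a\prec\d\mid s\rest\a\text{ is not visible}\}&\text{otherwise.}
\end{cases}$$
In the first case $P(s)$ is a final segment of the predecessors of $\d$, and $\hat\pi_{\a\d}(s\rest\a)=s$ for
$\a\in P(s)$. In particular these $s\rest\a$ are visible.

\begin{Lemma}\label{lem:P}
  Let $\d\in\Lambda$ and $s\in2^\d$.
  \begin{enumerate}
  \item $P(s)$ is closed in $\d$, and $P(s\rest\a)=P(s)\cap\a$ for $\a\in P(s)$.
  \item If $\d$ is a limit point of $\Lambda$ of uncountable cofinality, then $P(s)$ is unbounded in $\d$.
  \item If $s$ is a leader and $P(s)$ is unbounded in $\d$, then $s\rest\a$ is a leader for all $\a\in P(s)$.
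  \end{enumerate}
\end{Lemma}
\begin{proof}
  Suppose first that $s$ is visible. Then (1) and (2) follow from Lemma~\ref{lem:square}. For (3), suppose that
  $\a\in P(s)$ and a path of edges joins $s\rest\a$ to some $z<_Ls\rest\a$. By Lemma~\ref{lem:square}(4),
  $\hat\pi_{\a\d}$ maps it to a path of edges joining $s$ to $\hat\pi_{\a\d}(z)<_Ls$. Let $e$ be on this new path and let
  $\b\in P(s)$ be above $\a$. Then $e=\hat\pi_{\b\d}(e')$ for an edge $e'$ at $\b$, and $\hat\pi_{\b\d}$ maps $L_{\g(e')}$
  elementarily into $L_{\g(e)}$. So $\b\in C_e$. Hence the new path consists of active edges, and $s$ is not a leader.

  Now suppose that $s$ is not visible. For $\a\in P(s)$, no edge has $s\rest\a$ as an end, which gives (3). The equation in
  (1) is clear. If $\a\prec\d$ is a limit of predecessors and $s\rest\a$ is visible, then by Lemma~\ref{lem:square}(2)
  so is $s\rest\b$ for all large $\b\prec\a$. So $P(s)$ is closed.

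  If (2) fails, then for cub many $\a\prec\d$ the sequence $s\rest\a$ is visible and $P(s\rest\a)\ne\es$. By Fodor's lemma there is
  $\b\prec\d$ such that $\b\in P(s\rest\a)$ for unboundedly many of these $\a$. Then $\hat\pi_{\b\d}(s\rest\b)$ agrees with $s$
  below each such $\a$. So it equals $s$, and $s$ is visible after all.
\end{proof}

The last ingredient is a diamond sequence which avoids the square. The reflection argument in (3) below is of the
kind used in \cite{FHK14,HK}.

\begin{Def}
  An ordinal $\d\in\Lambda\cap W$ is a \emph{guessing point} if $C_\d(\rho)\cap W=\es$ for some $\rho$ good for $\d$.
  If in addition the ordinals good for $\d$ have order type $\xi+2$, then the \emph{guess} at $\d$ is $c(\xi)$.
\end{Def}

\begin{Lemma}\label{lem:guess}
  \begin{enumerate}
  \item If $\rho$ witnesses that $\d$ is a guessing point, then $\rho$ is the largest ordinal good for $\d$, and
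    $\eta_\d<b_{\rho+\o}$.
  \item No two guessing points are comparable in $\prec$.
  \item Suppose that $x,y\in2^\k$ are not $E$-equivalent, $f\in\k^\k$, and $C\subseteq\Lambda$ is cub. Then there is
    a guessing point $\d\in C$ with guess $(x\rest\d,y\rest\d,f\rest\d,C\cap\d)$, such that $x\rest\d$ and $y\rest\d$ lie in
    different components.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  (1) It suffices to find a flaw for $\d$ in $L_{\rho+\o}$. This set contains the satisfaction relation of $L_\rho$, and
  therefore $C_\d(\rho)$. If $C_\d(\rho)$ is unbounded in $\d$, it is a flaw. Otherwise let $\a_0<\d$ lie above it, and let $F_n$,
  $n<\o$, be the canonical list of the functions definable in $L_\rho$ from $\d$ and $A_\d$. Let $\a_{n+1}>\a_n$ be least above all values $<\d$ of
  $F_0,\dots,F_n$ on tuples from $\a_n$. Then $\a_{n+1}<\d$, as $\d$ is regular in $L_\rho$. The supremum of the $\a_n$ is not in
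  $C_\d(\rho)$, so it is $\d$. Now $\{\a_n+1\mid n<\o\}\in L_{\rho+\o}$ is a flaw.

  (2) Suppose that $\a\prec\d$ are guessing points with witnesses $\bar\rho$ and $\rho'$, and let $\rho=\pi_{\a\d}(\bar\rho)$.
  By Lemma~\ref{lem:square}(4), $\rho$ is good for $\d$ and $\a\in C_\d(\rho)\cap W$. So $\rho\ne\rho'$, and $\rho<\rho'$ by (1).
  Hence $\eta_\d>\rho'\ge b_{\rho+\o}$. On the other hand $p_\a\subseteq b_{\bar\rho+\o}$ by (1). The embedding maps the part of block
  $\bar\rho+n$ below $\eta_\a$ into block $\rho+n$, so $p_\d\subseteq b_{\rho+\o}$. Therefore
  $\eta_\d=H_{\eta_\d}(\d\cup p_\d)\subseteq b_{\rho+\o}$, a contradiction.

  (3) Let $\xi<\k^+$ be a name for $(x,y,f,C)$. Let $\rho$ be the good ordinal for $\k$ such that the good ordinals below it have
  order type $\xi+1$. Then $\xi$, and with it $(x,y,f,C)$, is definable in $L_\rho$ from $\k$ and $A$. Let
  $\d=\min(C_\k(\rho)\cap W)$. The corresponding hull contains $C$, so $\d\in C$. Let $L_{\bar\rho}$ be its collapse and $\bar\xi$
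  the image of $\xi$. By \eqref{eq:coh}, $\bar\rho$ witnesses that $\d$ is a guessing point. By (1), the ordinals good for $\d$ have
  order type $\bar\xi+2$, so the guess is as stated. Also by (1), all edges at $\d$ belong to $L_{\bar\rho}$.
  No path of links joins $x$ to $y$ in $L_\rho$, so none joins $x\rest\d$ to $y\rest\d$ in $L_{\bar\rho}$.
\end{proof}

\section{Isomorphism on a Scott Class}
\label{sec:main}

\begin{Thm}[$V=L$]\label{thm:main}
  Suppose that $\k$ is regular, uncountable and not weakly compact. Let $M$ be a structure with universe $\k$ whose
  Scott class contains a structure not isomorphic to $M$. Then for every $\Sii$ equivalence relation $E$ on $2^\k$ there
  is a continuous map $x\mapsto M_x$ from $2^\k$ into the Scott class of $M$ such that
  $$xEy\iff M_x\cong M_y .$$
\end{Thm}

Each $M_x$ will be glued together from small pieces of $M$. At some limit stages the union of the pieces can be given two
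different types. As in Palyutin \cite{Pal} and Shelah \cite{Sh81}, we use this freedom to destroy unwanted isomorphisms.
The new difficulty is that the wanted isomorphisms must survive, although nothing is known about the automorphisms of $M$.
We maintain them only along a forest, so that a choice of type at one vertex can always be transported to its whole component.
The leaders, which follow the square, ensure that there is at least one type to choose.

\begin{proof}
  Let $W$ be the set of limit $\d<\k$ for which there is an injection $g\colon\d\to M$ such that $g\rest\a$ is $\k$-elementary
  from $M$ to $M$ for every $\a<\d$, but $g$ is not.

  \begin{claim}
    $W$ is stationary.
  \end{claim}
  \begin{proof}
    Suppose that a cub $C$ of limit ordinals avoids $W$, and let $N\equiv M$ have universe $\k$. We build a continuous, strictly increasing
    chain of $\k$-elementary maps $g_i$ from $M$ to $N$ with $g_0=\es$, $i\subseteq\ran g_i$, and $\dom g_i\in C$ for $i>0$.
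    At successor steps use the back-and-forth property. At a limit let $g$ be the union, with domain $\d\in C$. Take a $\k$-elementary map
    $k$ from $N$ to $M$ with domain $\ran g$. All proper initial segments of $k\circ g$ are $\k$-elementary. Since $\d\notin W$, so is
    $k\circ g$, and hence so is $g$. The union of the chain is an isomorphism. As $N$ was arbitrary, this contradicts the assumption on $M$.
  \end{proof}

  Apply Section~\ref{sec:square} to $W$ and $E$. Fix a list $(g_\d,B_\d)_{\d\in\Lambda}$ in which every pair $(g,B)$ occurs unboundedly
  often, where $g$ is a partial injection from $\k$ to $M$, $B\subseteq M$, and both have size $<\k$.

  By recursion on $\d\in\Lambda$ we define the following. For each $s\in2^\d$ we define ordinals $u_s<u_s^+<\k$ and injections
  $h_s\colon u_s\to M$ and $h_s^+\colon u_s^+\to M$ with $h_s\subseteq h_s^+$. For each edge $e=(s,t,w)$ at $\d$ we define partial injections
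  $f_e\subseteq f_e^+$ from $u_s^+$ to $u_t^+$. We always put
  $$u_s=\sup\{u^+_{s\restl\a}\mid\a\in\Lambda\cap\d\},\qquad f_e=\bigcup_{\a\in C_e}f^+_{e\restl\a}.$$
  The second union is increasing by \eqref{eq:edge}. A \emph{completion} of $s$ is an injection $h\colon u_s\to M$ such that
  $h\circ(h^+_{s\restl\a})^{-1}$ is $\k$-elementary for all $\a\in\Lambda\cap\d$. The requirements are:
  \begin{enumerate}
  \item[(R1)] $h_s$ is a completion of $s$, and $\d\subseteq\ran h_s^+$.
  \item[(R2)] $u_s\subseteq\dom f_e^+$, $u_t\subseteq\ran f_e^+$, and $h_t^+\circ f_e^+\circ(h_s^+)^{-1}$ is $\k$-elementary.
  \item[(R3)] If $e$ is active, then $h_s=h_t\circ f_e$.
  \item[(R4)] If $\dom g_\d\subseteq u_s$ and $g_\d\circ h_s^{-1}$ is $\k$-elementary, then there is $g\supseteq g_\d$ such that
    $\dom g\subseteq u_s^+$, $B_\d\subseteq\ran g$, and $g\circ(h_s^+)^{-1}$ is $\k$-elementary.
  \end{enumerate}

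  Suppose that everything is defined below $\d$. If $e=(s,t,w)$ is an active edge at $\d$, then by (R2) the map $f_e$ is a bijection from $u_s$
  onto $u_t$. Both it and its inverse take bounded sets to bounded sets. Moreover, $h$ is a completion of $t$ if and only if $h\circ f_e$ is
  a completion of $s$. Indeed, given $\b\in\Lambda\cap\d$, take $\a\in C_e$ above $\b$. Then $h\circ f_e\circ(h^+_{s\restl\b})^{-1}$ is a restriction of
  $$\bigl(h\circ(h^+_{t\restl\a})^{-1}\bigr)\circ\bigl(h^+_{t\restl\a}\circ f^+_{e\restl\a}\circ(h^+_{s\restl\a})^{-1}\bigr)
    \circ\bigl(h^+_{s\restl\a}\circ(h^+_{s\restl\b})^{-1}\bigr),$$
  and the other direction is symmetric. Since the edges form a forest, a completion of one vertex can thus be \emph{transported}, in a unique way, to
  completions of all vertices of its component which are related as in (R3). Stage $\d$ has three steps.

  \medskip\noindent\textit{Step 1.} We choose a \emph{default} completion $k_s$ for each leader $s\in2^\d$, and transport it to get
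  $k_z$ for all $z$ in the component of $s$.

  Suppose first that $P(s)$ is bounded in $\d$. By Lemma~\ref{lem:P}(2), the set $\Lambda\cap\d$ is empty or has a cofinal sequence
  $\a_0\le\a_1\le\cdots$ of length $\o$. In the first case let $k_s=\es$. In the second case take $\a_0=\max P(s)$ if $P(s)\ne\es$, and put
  $k^0=h^+_{s\restl\a_0}$. Suppose that $k^n$ has domain $u^+_{s\restl\a_n}$ and $k^n\circ(h^+_{s\restl\a_n})^{-1}$ is $\k$-elementary.
  By (R1), so is $k^n\circ(h^+_{s\restl\a_{n+1}})^{-1}$. Extend the latter to a $\k$-elementary $g$ with domain $\ran h^+_{s\restl\a_{n+1}}$, and put
  $k^{n+1}=g\circ h^+_{s\restl\a_{n+1}}$. Then $k_s=\bigcup_nk^n$ is a completion. If $P(s)\ne\es$, it extends $h^+_{s\restl\max P(s)}$.

  Suppose now that $P(s)$ is unbounded in $\d$. By Lemma~\ref{lem:guess}(2), at most one predecessor of $\d$ is a guessing point. Let $P'$ be a
  non-empty final segment of $P(s)$ without guessing points. We claim that
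  $$h^+_{s\restl\b}\subseteq h_{s\restl\a}\quad\text{for all }\b<\a\text{ in }P'.$$
  For $\a\in P'$, Lemma~\ref{lem:P} shows that $s\rest\a$ is a leader and $P(s\rest\a)=P(s)\cap\a$. Step 2 makes no change outside guessing points, so
  $h_{s\restl\a}=k_{s\restl\a}$. The claim now follows by induction on $\a$. At successor points of $P'$ use the previous paragraph, and at limit
  points use the present one at stage $\a$. Let $k_s=\bigcup_{\a\in P'}h^+_{s\restl\a}$. This does not depend on $P'$, and it is a completion by (R1).

  \medskip\noindent\textit{Step 2.} Suppose that $\d$ is a guessing point with guess $(s,t,f,C)$, where $s,t\in2^\d$ lie in different components and
  $f\colon u_s\to u_t$ is a bijection. Suppose further that $s$ has a completion $h$ such that $k_t\circ f\circ h^{-1}$ is not $\k$-elementary.
  Then put $h_s=h$ for one such $h$, and transport it to define $h_z$ on the component of $s$. For all other $z$, and for all $z$ if these assumptions
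  fail, put $h_z=k_z$. This ensures (R3) and the first half of (R1).

  \medskip\noindent\textit{Step 3.} For each edge $e=(s,t,w)$ at $\d$, the map $h_t\circ f_e\circ h_s^{-1}$ is $\k$-elementary. If $e$ is active, it is an identity map.
  Otherwise $f_e$ is empty or equals $f^+_{e\restl\max C_e}$, and we use (R1) and (R2). Extend it to a $\k$-elementary map $j_e$ whose domain
  includes $\ran h_s$ and whose range includes $\ran h_t$.

  For each $s\in2^\d$ choose $I_s\subseteq M$ of size $<\k$ which properly includes $\d\cup\ran h_s$, includes $\dom j_e$ for all edges $e$ with first end
  $s$, and includes $\ran j_e$ for all edges $e$ with second end $s$. This is possible because there are fewer than $\k$ edges at $\d$. If the assumption of (R4) holds,
  let $I_s$ also include the domain of a $\k$-elementary extension of $g_\d\circ h_s^{-1}$ whose range includes $B_\d$. Extend $h_s$ to a bijection $h_s^+$
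  from some ordinal $u_s^+$ onto $I_s$, and put $f_e^+=(h_t^+)^{-1}\circ j_e\circ h_s^+$. Now (R1)--(R4) hold, and the recursion is complete.

  \medskip
  Let $x\in2^\k$. The function $\d\mapsto u_{x\restl\d}$ is strictly increasing and continuous on $\Lambda$. Let $M_x$ be the structure on $\k$ for which
  every $h_{x\restl\d}$ is a partial isomorphism from $M_x$ to $M$. It is well defined by (R1), and $x\mapsto M_x$ is continuous.

  \begin{claim}\label{cl:equiv}
    $M_x\equiv M$, and $h_{x\restl\d}$ and $h^+_{x\restl\d}$ are $\k$-elementary from $M_x$ to $M$.
  \end{claim}
  \begin{proof}
    Consider the partial maps $g$ from $M_x$ to $M$ such that, for all large $\d$, $\dom g\subseteq u_{x\restl\d}$ and
    $g\circ h_{x\restl\d}^{-1}$ is $\k$-elementary. They are partial isomorphisms, and they include the maps in the claim. Their domains can be
    enlarged by the back-and-forth property in $M$, and their ranges by (R4).
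  \end{proof}

  \begin{claim}
    If $xEy$, then $M_x\cong M_y$.
  \end{claim}
  \begin{proof}
    The points $x$ and $y$ are joined by a finite path of edges at $\k$, so we may assume that $e=(x,y,w)$ is an edge. Then $C_e$ is cub. By
    \eqref{eq:edge} and (R2), the maps $f^+_{e\restl\a}$, $\a\in C_e$, form an increasing chain of partial isomorphisms whose domains and ranges exhaust $\k$.
  \end{proof}

  \begin{claim}\label{cl:onto}
    For each $x$ there are cub many $\d\in\Lambda$ such that $u_{x\restl\d}=\d$ and $x\rest\d$ has a completion $h$ which maps $\d$ onto $\d$ and takes
    bounded subsets of $\d$ to bounded subsets of $\d$.
  \end{claim}
  \begin{proof}
    By recursion on the length of $\vec\a\in\k^{<\o}$, choose $\k$-elementary maps $g_{\vec\a}$ from $M_x$ to $M$ such that $g_{\vec\a\cat\b}$ extends
    $g_{\vec\a}$ and includes $\b$ in its domain and in its range. For cub many limit points $\d$ of $\Lambda$ we have:
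    \begin{itemize}
    \item[(a)] $u_{x\restl\d}=\d$,
    \item[(b)] the domain and range of $g_{\vec\a}$ are bounded subsets of $\d$ for all $\vec\a\in\d^{<\o}$,
    \item[(c)] $\ran h_s^+$ is a bounded subset of $\d$ whenever $\a\in\Lambda\cap\d$ and $s\in2^\a$ is visible or equals $x\rest\a$.
    \end{itemize}
    Fix such a $\d$. If it has countable cofinality, take a cofinal sequence $(\a_n)_{n<\o}$ and let $h=\bigcup_ng_{(\a_0,\dots,\a_n)}$.
    This works by (b) and Claim~\ref{cl:equiv}.

    Otherwise let $z$ be the leader of the component of $x\rest\d$. Then $P(z)$ is unbounded, and $k_z$ is the union of the $h^+_{z\restl\a}$ over a final
    segment of $P(z)$. Either $z=x\rest\d$, or $z$ is an end of an edge. In the latter case $z\rest\a$ is visible for all $\a\in P(z)$.
    In both cases, (c) and (R1) show that $k_z$ maps $u_z$ onto $\d$ and takes bounded sets to bounded sets. Transport along active edges preserves
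    both properties. So $h=k_{x\restl\d}$ works.
  \end{proof}

  \begin{claim}
    If $M_x\cong M_y$, then $xEy$.
  \end{claim}
  \begin{proof}
    Suppose that $f\colon M_x\to M_y$ is an isomorphism and that $xEy$ fails. Let $C\subseteq\Lambda$ be a cub of ordinals $\d$ which are as in
    Claim~\ref{cl:onto} for $x$ and satisfy $u_{y\restl\d}=\d=f[\d]$. Take $\d\in C$ as in Lemma~\ref{lem:guess}(3), and take $h$ as in Claim~\ref{cl:onto}.

    Let $g$ witness that $\d\in W$. Since $g$ is $\k$-elementary on bounded subsets of $\d$, the map $g\circ h$ is also a completion of $x\rest\d$. But
    $(g\circ h)\circ h^{-1}=g$ is not $\k$-elementary. So for at least one $h'\in\{h,g\circ h\}$, the map $k_{y\restl\d}\circ f\circ(h')^{-1}$ is not
    $\k$-elementary. Thus the assumptions of Step 2 held at $\d$, and consequently
    $h_{y\restl\d}\circ f\circ h_{x\restl\d}^{-1}$ is not $\k$-elementary. This contradicts Claim~\ref{cl:equiv}.
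  \end{proof}
  This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{A Turbulent Equivalence Relation}
\label{sec:turb}

In this section we assume only that $\k^{<\k}=\k>\o$. The next theorem is an analogue of Hjorth's theorem on turbulent actions \cite{Hj}.
Its proof uses the forcing formulation of turbulence due to Larson and Zapletal \cite{LZ}.

\begin{Thm}\label{thm:turb}
  There is an equivalence relation $E_*$ on $\k^\k$ which is a union of $\k$ closed sets and is not Borel reducible to $\equiv$ in any vocabulary.
\end{Thm}
\begin{proof}
  Identify $\k^\k$ with $U^\k$, where $U$ is a vector space of dimension $\k$ over the field with two elements. Fix linearly independent vectors $v_q$ and $v_{q,z}$ for
  $q,z\in U^{<\k}$. Let $U_q$ be the span of $v_q$ and all the $v_{q,z}$. Let $0_z$ be the zero sequence of the same length as $z$. A \emph{step} leads from $q$ to one of
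  $$q\cat v_{q,z}\cat z,\qquad q\cat(v_{q,z}+v_q)\cat0_z\qquad(z\in U^{<\k}).$$
  Note that a step is determined by the first entry which it adds. Let $Q$ be the set of sequences obtained from $\es$ by fewer than $\k$ steps, taking unions at limits.
  Let $B\subseteq U^\k$ be the set of those obtained by $\k$ steps. Then $Q$ is a $<\k$-closed forcing under end-extension, and $B$ is closed. Let $\Gamma$ be the span of $B$, and put
  $$xE_*y\iff x+y\in\Gamma .$$

  \begin{claim}\label{cl:meager}
    $\Gamma$ is a union of $\k$ closed nowhere dense sets.
  \end{claim}
  \begin{proof}
    Let $F$ be a finite set of sequences of some common length $\b<\k$. Let $\Gamma_F$ consist of the sums $\sum_{r\in F}h_r$ with $r\subseteq h_r\in B$.
    The sets $\Gamma_F$ cover $\Gamma$. Consider such a sum and let $\a\ge\b$. For each $r$, either $h_r(\a)$ is determined by $h_r\rest\a$, or $h_r\rest\a\in Q$ and
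    $h_r(\a)\in U_{h_r\restl\a}$. The sequences $h_r\rest\a$ are distinct and the spaces $U_q$ are independent. So by induction on $\a\ge\b$, the first $\a$ values of the sum
    determine all the $h_r\rest\a$. As $B$ is closed, it follows that $\Gamma_F$ is closed. The first $\a$ values also confine the next one to a coset of a finite sum of spaces $U_q$.
    So $\Gamma_F$ is nowhere dense.
  \end{proof}

  Suppose that $x\mapsto M_x$ is a Borel reduction of $E_*$ to $\equiv$. Let $\NN\prec H(\k^+)$ be transitive of size $\k$, and let it contain $H(\k)$, the objects above and a
  Borel code for the reduction. Let $\mathbb C=U^{<\k}$ be Cohen forcing. Generics over $\NN$ exist for $\mathbb C\times Q$ and for $\mathbb C\times\mathbb C$, as these forcings are $<\k$-closed.
  Let $(x,h)$ be $\mathbb C\times Q$-generic over $\NN$ and let $y=x+h$. Then $h\in B$, so $xE_*y$. Also $y$ is $\mathbb C$-generic over $\NN[h]$, being a translate of $x$.

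  \begin{claim}\label{cl:meet}
    $\NN[x]\cap\NN[y]=\NN$.
  \end{claim}
  \begin{proof}
    Otherwise an $\in$-minimal counterexample is a new subset of some $d\in\NN$. Take $\mathbb C$-names $\dot a$, $\dot b$ and a condition $(p,q)$, with $p$ and $q$ of equal length, such that $p$
    forces $\dot a$ to be a new subset of $d$ and $(p,q)$ forces $\dot a[\dot x]=\dot b[\dot x+\dot h]$.

    Let $m\in d$, and suppose that $p_0\supseteq p\cat0$ and $p_1\supseteq p\cat v_q$ both decide ``$m\in\dot a$''. We show that they decide it in the same way. We may assume that they have
    equal length, so $p_0+p_1=0_p\cat v_q\cat z$ for some $z$. Let $q_0,q_1$ result from the two steps from $q$ associated with $z$. Then $p_0+q_0=p_1+q_1$. Extend this sequence to
    an $r$ which decides ``$m\in\dot b$''. For $i<2$, extend $q_i$ to some $q_i'\in Q$ at least as long as $r$. The condition $(r+q_i'\rest\dom r,\,q_i')$ extends $(p_i,q_i)$ and forces
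    $r\subseteq\dot x+\dot h$. So both $p_i$ decide in the same way as $r$.

    It follows that $p\cat0$ itself decides ``$m\in\dot a$'' for every $m\in d$. This contradicts the choice of $p$.
  \end{proof}

  Let $\sigma(M)$ be the canonical Scott sentence of $M$ in $L_{\infty\k}$, coded as a set so that $\sigma(M)=\sigma(N)$ if and only if $M\equiv N$. It is defined by the usual back-and-forth recursion
  on $\k^{<\k}$. So it is computed correctly in every transitive model of $\ZFC^-$ which contains $M$ and $H(\k)$. Hence $\sigma(M_x)=\sigma(M_y)$ belongs to $\NN[x]\cap\NN[y]=\NN$, and some
  $p\subseteq x$ forces the value of $\sigma(M_{\dot x})$. Let $x',x''\supseteq p$ be mutually generic over $\NN$. Then $M_{x'}\equiv M_{x''}$, so $x'+x''\in\Gamma$. But $x'+x''$ is $\mathbb C$-generic
  over $\NN$, and so it avoids every $\Gamma_F$ of Claim~\ref{cl:meager}. This is a contradiction.
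\end{proof}

Of the relation $\equiv$ we used only that it has complete invariants which are computed absolutely. The same is true of the iterated jumps $\id^{\a+}$, $\a<\k^+$, studied in \cite{FHK15}.
So these jumps are not cofinal among the Borel equivalence relations.

\section{The Dichotomy}
\label{sec:dich}

For regular $\mu<\k$, let $E^2_{\mu\text{-cub}}$ be the relation on $2^\k$ of agreeing on an unbounded set closed under limits of cofinality $\mu$.

\begin{Thm}[$V=L$]\label{thm:dich}
  Suppose that $\k$ is regular, uncountable and not weakly compact. Let $K$ be a class of structures such that its members of size $\k$ are closed under $\equiv$ among the structures of size $\k$.
  The following are equivalent.
  \begin{enumerate}
  \item $K$ contains non-isomorphic structures $M\equiv N$ of size $\k$.
  \item Every $\Sii$ equivalence relation is continuously reducible to $\cong_K$.
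  \item Every Borel equivalence relation is Borel reducible to $\cong_K$.
  \item $E_*\le_B\,\cong_K$.
  \item $E^2_{\mu\text{-cub}}\le_B\,\cong_K$ for some regular $\mu<\k$.
  \item Some equivalence class of $\cong_K$ is not Borel.
  \end{enumerate}
  If the members of $K$ with universe $\k$ form a Borel set, then these conditions hold if and only if $\cong_K$ is not $\Dii$.
\end{Thm}
\begin{proof}
  Theorem~\ref{thm:main} gives (1)$\Rightarrow$(2). Clearly (2)$\Rightarrow$(3)$\Rightarrow$(4) and (2)$\Rightarrow$(5). In $L$ the relation $E^2_{\mu\text{-cub}}$ is $\Sii$-complete \cite{HKM},
  so (5)$\Rightarrow$(3). If (1) fails, then $\cong_K$ is a restriction of $\equiv$ and its classes are Scott classes. Then (4) fails by Theorem~\ref{thm:turb}, and (6) fails as well.

  A universal $\Sii$ set is not $\Dii$. It is a class of the $\Sii$ equivalence relation ``equal, or both in this set''. So (2) implies (6), and also implies that $\cong_K$ is not $\Dii$.

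  Finally, $\equiv$ is $\Dii$. Indeed, it is decided by the Ehrenfeucht--Fra\"iss\'e game of length $\o$ with moves of size $<\k$. This game is determined and has only $\k$ plays, so having a winning
  strategy is a $\Sii$ condition for each player. Hence if $K$ is Borel and (1) fails, then $\cong_K$ is $\Dii$.
\end{proof}

In the following corollaries we keep the assumptions $V=L$ and that $\k$ is regular, uncountable and not weakly compact.

\begin{Cor}\label{cor:borel}
  Let $K$ be the class of models of a sentence of $L_{\k^+\k}$. Then $\cong_K$ is either $\Dii$ or $\Sii$-complete. This applies to every first-order theory of size $\le\k$, and to every
  isomorphism-invariant Borel set of structures in a countable finitary vocabulary.
\end{Cor}
\begin{proof}
  The class $K$ is Borel and closed under $\equiv$. The invariant Borel sets in question are definable in $L_{\k^+\k}$ by the generalised Lopez-Escobar theorem, see \cite{FHK14}.
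\end{proof}

\begin{Cor}
  Let $K_1$ and $K_2$ be as in Corollary~\ref{cor:borel}. Suppose that the members of $K_1$ of size $\k$ are determined up to isomorphism by their $L_{\infty\k}$-theories, and those of $K_2$ are not.
  Then $\cong_{K_1}\,\le_B\,\cong_{K_2}$ and $\cong_{K_2}\,\not\le_B\,\cong_{K_1}$. \qed
\end{Cor}

\begin{Cor}
  Conditions (1)--(6) of Theorem~\ref{thm:dich} are equivalent for every abstract elementary class with L\"owenheim--Skolem number $\lambda<\k$ in a vocabulary of size $\le\lambda$.
\end{Cor}
\begin{proof}
  By Kueker \cite{Kue}, such a class is closed under $L_{\infty\lambda^+}$-equivalence.
\end{proof}

For countable first-order theories and suitable successor cardinals $\k$, Corollary~\ref{cor:borel} is due to Hyttinen, Kulikov and Moreno \cite{HKM}. It builds on the first $\Sii$-complete
isomorphism relations, found in $L$ by Hyttinen and Kulikov \cite{HK}. Forcing versions for first-order theories were given by Fernandes, Moreno and Rinot \cite{FMR} and by Moreno \cite{Mor}.
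These results use Shelah's structure and non-structure theorems. So does the characterisation of classifiable theories by the relations $E^2_{\mu\text{-cub}}$ in \cite{FHK14}, to which
condition (5) corresponds.

The other predecessor of Theorem~\ref{thm:main} is a counting theorem. Under the same assumptions, a Scott class contains either one or $2^\k$ isomorphism types. This was proved by Palyutin \cite{Pal}
for $\k=\o_1$ and by Shelah \cite{Sh81} in general, and it follows from Theorem~\ref{thm:main} by taking $E$ to be the identity. Shelah and V\"ais\"anen \cite{SV} coded $\Sii$ equivalence relations
into the Scott classes of specially built structures of inaccessible size. In Theorem~\ref{thm:main} the structure is arbitrary.

The assumptions are needed. If $\k$ is weakly compact, then some Scott class has exactly two isomorphism types \cite{Sh82}, so Theorem~\ref{thm:main} fails. Thus in $L$ its conclusion characterises
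the regular uncountable cardinals which are not weakly compact. Nor can $V=L$ be weakened to GCH, since it is consistent with GCH that a Scott class at $\o_1$ has exactly $\aleph_0$
isomorphism types \cite{Sh81}. The counterexample at a weakly compact cardinal uses a large vocabulary, which leaves the following open.

\begin{Question}
  Suppose $V=L$ and $\k$ is weakly compact. Is isomorphism on the size $\k$ models of a sentence of $L_{\o_1\o}$ always either $\Dii$ or $\Sii$-complete?
\end{Question}

\end{document}
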